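\documentclass[12pt]{amsart}
\usepackage{a4wide,bm,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}^3}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bell}{\bm{\ell}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Optimal rate in the high-friction limit]{The optimal rate in the
high-friction limit of multicomponent Euler-Korteweg flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Chapman-Enskog approximation of periodic Euler-Korteweg mixtures with
friction of strength $1/\eps$ is shown to be accurate to second order.
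For well-prepared data, its squared distance from any dissipative weak solution
is $O(\eps^4)$. This improves the bound $O(\eps^2)$ of Huo, J\"ungel, and
Tzavaras, and the new exponent is optimal. The weak solution may contain vacuum
and have unbounded densities. The energy need not be convex and may couple the
species. Uniform bounds on the Chapman-Enskog solution, previously a
hypothesis, are proved on every compact interval on which the limit system has
a smooth solution. The optimal rate for the zeroth-order limit and expansions
of smooth solutions to all orders are obtained as well.
\end{abstract}

\maketitle


\section{Introduction}

Each constituent of a fluid mixture moves with its own velocity, and collisions
drive these velocities towards a common value. If collisions are frequent, it is
customary to keep only the barycentric velocity and to describe the relative
motion by Maxwell-Stefan diffusion. We determine the size of the error
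committed in this reduction for capillary and quantum mixtures.

The densities $\brho=(\rho_1,\ldots,\rho_n)$ and velocities
$\bm v=(v_1,\ldots,v_n)$ of $n\ge2$ species solve
\begin{align}
  \pa_t\rho_i+\diver(\rho_iv_i)&=0, \label{1.eq1}\\
  \pa_t(\rho_iv_i)+\diver(\rho_iv_i\otimes v_i)
  &=-\rho_i\na\mu_i-\frac1\eps\sum_{j=1}^nb_{ij}\rho_i\rho_j(v_i-v_j)
  \label{1.eq2}
\end{align}
on $\T=\R^3/{\mathbb Z}^3$, where $0<\eps\le1$ and
$$
  \mu_i=\frac{\delta\E}{\delta\rho_i},\qquad
  \E(\brho)=\int_{\T}\bigg(h(\brho)
  +\frac12\sum_{i=1}^n\kappa_i(\rho_i)|\na\rho_i|^2\bigg)dx.
$$
The main examples are constant capillarities $\kappa_i$ and quantum
hydrodynamics, $\kappa_i=k_i/(4\rho_i)$. The Chapman-Enskog expansion of
\cite{HJT19} leads to
\begin{align}
  \pa_t\wh\rho_i+\diver(\wh\rho_i\wh v)
  &=\eps\diver\sum_{j=1}^nD_{ij}(\wh\brho)\na\wh\mu_j, \label{1.CE1}\\
  \pa_t(\wh\rho\,\wh v)+\diver(\wh\rho\,\wh v\otimes\wh v)
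  &=-\sum_{i=1}^n\wh\rho_i\na\wh\mu_i,\qquad \wh\rho=\sum_{i=1}^n\wh\rho_i,
  \label{1.CE2}
\end{align}
with the Maxwell-Stefan matrix $D$ recalled in section \ref{sec.formal}.
The corresponding approximation of $U=(\brho,\bm v)$ is
$\wh U=(\wh\brho,\wh{\bm v})$, where
\begin{equation}\label{1.u}
  \wh v_i=\wh v+\wh u_i,\qquad
  \wh\rho_i\wh u_i=-\eps\sum_{j=1}^nD_{ij}(\wh\brho)\na\wh\mu_j.
\end{equation}
Equations \eqref{1.CE1}-\eqref{1.CE2} with $\eps=0$ form the {\em limit system}.
We denote its solution by $(\bar\brho,\bar v)$ and set
$\bar U=(\bar\brho,\bar v,\ldots,\bar v)$.

Let us recall what is known. Without capillarity, \eqref{1.eq1}-\eqref{1.eq2}
belongs to the class of hyperbolic relaxation systems \cite{CLL94,Yon99}.
In this case, Yang, Yong, and Zhu \cite{YYZ15}, building on \cite{YaYo15},
proved that the conserved variables of smooth solutions differ from their
Chapman-Enskog approximation by $O(\eps^2)$ in Sobolev norms. That theory
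concerns neither dispersive terms nor weak solutions.

Huo, J\"ungel, and Tzavaras \cite{HJT19} treated both, using the relative
energy of \cite{GLT17}. For a squared distance $\chi$ between a dissipative weak
solution $U$ and $\wh U$, their main theorem gives
$$
  \chi(t)\le C(\chi(0)+\eps^2),
$$
and with $\bar U$ in place of $\wh U$ they obtain $C(\chi(0)+\eps)$.
They assume that the densities of the weak solution are bounded above and away
from zero, and that $\wh U$ exists and is bounded, all uniformly in $\eps$.
Moreover, $h$ has to be a sum of uniformly convex functions $h_i(\rho_i)$, and
$1/\kappa_i$ has to be concave. The resulting error in norm is $O(\eps)$, the
size of the diffusive correction itself. Cianfarani Carnevale and Lattanzio
\cite{CaLa22} extended the zeroth-order result to viscous mixtures and more
general capillarities. Georgiadis and Tzavaras \cite{GeTz23} justified the
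expansion for nonisothermal mixtures without capillarity, again with a
remainder of order $\eps$ in the momentum equations. To our knowledge,
second-order accuracy has been shown neither for weak solutions nor in the
presence of capillarity.

For a single species, smooth solutions were constructed by Benzoni-Gavage,
Danchin, and Descombes \cite{BDD07}. Weak-strong stability for power-law
capillarities is studied in \cite{BGL19}. Giesselmann and Tzavaras \cite{GiTz17}
showed that capillarity and the mass balance can compensate for a nonconvex $h$.

Our results are the following. The distance $\chi$, defined in \eqref{3.chi},
is equivalent to that of \cite{HJT19} under the density bounds assumed there.
\begin{enumerate}
\item[1.] For smooth data with positive densities, the limit system has a smooth
solution on some interval $[0,T]$ (Lemma \ref{lem.local}). On any such interval,
both \eqref{1.eq1}-\eqref{1.eq2} and \eqref{1.CE1}-\eqref{1.CE2} have smooth
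solutions for small $\eps$, with expansions to all orders (Theorem
\ref{thm.smooth}).

\item[2.] Every dissipative weak solution with $\chi(0)$ bounded satisfies
$$
  \chi(U|\wh U)(t)\le C\big(\chi(U|\wh U)(0)+\eps^4\big),\qquad
  \chi(U|\bar U)(t)\le C\big(\chi(U|\bar U)(0)+\eps^2\big)
$$
on $[0,T]$ (Theorem \ref{thm.main}). No pointwise bound on the weak solution
and no convexity are required.

\item[3.] Both exponents are optimal, for every admissible choice of $h$,
$\kappa_i$, and $b_{ij}$ (Theorem \ref{thm.opt}).
\end{enumerate}
We need $h$ and $\kappa_i$ to be smooth for positive densities, and we impose
growth conditions at zero and infinity. The latter are no restriction for
solutions with the density bounds of \cite{HJT19}. That paper is set in $\R^3$,
where finite mass excludes a positive lower bound on the densities. We
therefore read it, and work ourselves, in the periodic setting of
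\cite{CaLa22,GeTz23}.

The rate comes from a correction of order $\eps^2$ to the velocities $\wh v_i$,
through which the friction cancels the leading remainder. Convexity is replaced
by a nonlinear G{\aa}rding inequality: the relative energy controls $\chi$ up to
finitely many Fourier modes of the densities, and these are controlled by the
mass balance. For smooth solutions, we extend the gauge method of \cite{BDD07}
to mixtures. It gives bounds on high derivatives which grow only like a power
of $1/\eps$. Interpolation with an $L^2$ error of very high order then makes
them uniform.

Section \ref{sec.formal} contains the velocity correction. Weak solutions are
studied in section \ref{sec.weak} and smooth solutions in section
\ref{sec.smooth}. The rates and their optimality are proved in section
\ref{sec.CE}.


\section{Formal asymptotics}\label{sec.formal}

Integrals without a domain are over $\T$, and indices run from $1$ to $n$
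unless stated otherwise. Smooth means $C^\infty$, and smooth states always have
positive densities. The functions $h$ and $\kappa_i>0$ are smooth for positive
densities. We set $\rho=\sum_i\rho_i$, $c_i=\rho_i/\rho$, and
$$
  \sigma_i=\sqrt{\kappa_i(\rho_i)},\qquad A_i=\rho_i\sigma_i,\qquad
  \ell_i=\int_0^{\rho_i}\sqrt{\kappa_i(r)}\,dr,
$$
the integral being finite by (H1) below. Then
$$
  \E=\int\Big(h+\frac12|\na\bell|^2\Big)dx,\qquad
  \mu_i=\frac{\pa h}{\pa\rho_i}-\sigma_i\Delta\ell_i.
$$
Throughout, we use the following form of hypothesis (N) of \cite{HJT19}.
\begin{enumerate}
\item[\bf (N)] It holds that $b_{ij}=b_{ji}\ge0$, and the graph on
$\{1,\ldots,n\}$ whose edges are the pairs with $b_{ij}>0$ is connected.
\end{enumerate}

\subsection{The diffusion matrix}

Let $\rho_i>0$ and
$\tau_{ij}=\delta_{ij}\sum_kb_{ik}\rho_i\rho_k-b_{ij}\rho_i\rho_j$. Since
$u\cdot\tau u=\frac12\sum_{i,j}b_{ij}\rho_i\rho_j|u_i-u_j|^2$, the symmetric
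matrix $\tau$ is positive semidefinite, with kernel spanned by
$\mathbf 1=(1,\ldots,1)$. Hence, for $a\in\R^n$, there is exactly one $u$ with
\begin{equation}\label{2.D}
  (\tau u)_i=\rho_i\Big(a_i-\sum_jc_ja_j\Big),\qquad \sum_i\rho_iu_i=0,
\end{equation}
and $D$ is defined by $(Da)_i=\rho_iu_i$. It depends smoothly on $\brho$. If $u'$
corresponds to $a'$, then $a'\cdot Da=u'\cdot\tau u$. Thus $D$ is symmetric and
positive semidefinite, with kernel spanned by $\mathbf1$. In particular,
\begin{equation}\label{2.Dpos}
  \sum_iD_{ij}=\sum_jD_{ij}=0,\qquad (D_{ij})_{i,j<n}\mbox{ is positive definite}.
\end{equation}
These matrices act componentwise on $n$-tuples of vectors in $\R^3$.

\subsection{A second-order correction}

The {\em residuals} of a smooth state $\wt U=(\wt\brho,\wt{\bm v})$ are
\begin{equation}\label{2.res}
\begin{aligned}
  f_i&=\pa_t\wt\rho_i+\diver(\wt\rho_i\wt v_i),\\
  g_i&=\pa_t\wt v_i+\wt v_i\cdot\na\wt v_i+\na\wt\mu_i
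  +\frac1\eps\sum_jb_{ij}\wt\rho_j(\wt v_i-\wt v_j).
\end{aligned}
\end{equation}

\begin{lemma}[Velocity correction]\label{lem.corr}
Let $(\wh\brho,\wh v)$ be smooth solutions to \eqref{1.CE1}-\eqref{1.CE2} on
$[0,T]$ such that $\wh\rho_i$, $1/\wh\rho_i$, and $\wh v$ are bounded in every
$C^k(\T\times[0,T])$, uniformly in $\eps$. Then there exist $z_i=O(\eps^2)$ such
that the residuals of $(\wh\brho,\wh{\bm v}+\bm z)$ are $O(\eps^2)$, both in
every $C^k(\T\times[0,T])$.
\end{lemma}

\begin{proof}
By \eqref{1.CE1}-\eqref{1.u} and \eqref{2.D},
$$
  \pa_t\wh v+\wh v\cdot\na\wh v=-\sum_j\wh c_j\na\wh\mu_j,\qquad
  \frac1\eps\sum_jb_{ij}\wh\rho_j(\wh v_i-\wh v_j)
  =-\na\wh\mu_i+\sum_j\wh c_j\na\wh\mu_j.
$$
So the residuals of $\wh U$ are $f_i=0$ and, as in \cite{HJT19},
$$
  R_i=\pa_t\wh u_i+\wh v_i\cdot\na\wh u_i+\wh u_i\cdot\na\wh v=O(\eps).
$$
Their average $\bar R=\sum_i\wh c_iR_i$ is smaller. Indeed, $f_i=0$ and
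$\sum_i\wh\rho_i\wh u_i=0$ give
$$
  \wh\rho\bar R=\diver\sum_i\wh\rho_i\wh u_i\otimes\wh u_i=O(\eps^2).
$$
Let $\wh\rho_iz_i=-\eps\sum_jD_{ij}(\wh\brho)R_j$. Then $z_i=O(\eps^2)$, and
\eqref{2.D} yields $\eps^{-1}\sum_jb_{ij}\wh\rho_j(z_i-z_j)=\bar R-R_i$.
The new residuals are
$$
  f_i=\diver(\wh\rho_iz_i),\qquad
  g_i=\bar R+\pa_tz_i+(\wh v_i+z_i)\cdot\na z_i+z_i\cdot\na\wh v_i,
$$
and each term is $O(\eps^2)$.
\end{proof}


\section{Stability of dissipative weak solutions}\label{sec.weak}

\subsection{Preparations}

From now on, we assume in addition to (N):
\begin{enumerate}
\item[\bf (H1)] $\sqrt{\kappa_i}$ is integrable at zero, and
$r|\kappa_i'(r)|\le C\kappa_i(r)$ for $r>0$.
\item[\bf (H2)] $h(\brho)=\sum_ih_i(\rho_i)+h_0(\brho)$, with all terms smooth
for positive densities. The functions $h$,
$$
  p_i=\rho_ih_i'-h_i,\qquad\mbox{and}\qquad
  \pi_{ij}=\frac{\rho_i}{\sigma_j}\frac{\pa^2h_0}{\pa\rho_i\pa\rho_j}
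$$
extend continuously to $[0,\infty)^n$ and satisfy
$$
  h\ge-C(1+|\brho|),\quad |\brho|^2\le C(1+|h|+|\bell|^4),\quad
  |p_i|+\pi_{ij}^2\le C(1+|h|+|\bell|^6).
$$
\end{enumerate}
For example, one may take $\kappa_i=k_i\rho_i^{\delta_i}$ and
$p_i=\rho_i^{\gamma_i}$ with $\delta_i\ge-1$, $\gamma_i\ge1$ or with
$\delta_i>-2$, $\gamma_i\ge2$, and add any function in $C_0^\infty(0,\infty)$ to
$h_i$. If all $\delta_i\in[-1,0]$, then $h_0$ may be any quadratic form with
nonnegative coefficients. If the densities are known to stay in a compact subset
of $(0,\infty)$, then (H1)-(H2) can always be arranged by changing $h$ and
$\kappa_i$ away from that set.

By (H1), $\sigma_i$ varies by a bounded factor on $[r/2,r]$, so that
$A_i\le C\ell_i$. For vector fields $\bm\varphi=(\varphi_i)$ and vectors
$\bm q=(q_i)$, we define
\begin{align*}
  S(\brho,\bm q;\bm\varphi)&=\sum_i\bigg\{\bigg(p_i
  +\frac12\Big(1+\frac{\rho_i\kappa_i'}{\kappa_i}\Big)|q_i|^2\bigg)\diver\varphi_i
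  +A_iq_i\cdot\na\diver\varphi_i+q_i\otimes q_i:\na\varphi_i\bigg\}\\
  &\quad-\sum_{i,j}\pi_{ij}q_j\cdot\varphi_i.
\end{align*}
For smooth states, we have
$\rho_i\na(\sigma_i\Delta\ell_i)=\na(A_i\Delta\ell_i)-\Delta\ell_i\na\ell_i$,
and integration by parts gives
\begin{equation}\label{3.S}
  \int S(\brho,\na\bell;\bm\varphi)dx=-\sum_i\int\rho_i\na\mu_i\cdot\varphi_idx.
\end{equation}
Our hypotheses imply that
\begin{equation}\label{3.Sgrowth}
  |S(\brho,\bm q;\bm\varphi)|\le C\|\bm\varphi\|_{C^2}
  \big(1+|h|+|\bell|^6+|\bm q|^2\big).
\end{equation}
Since $H^1(\T)\subset L^6(\T)$, the left-hand side of \eqref{3.S} makes sense
whenever $h\in L^1$ and $\bell\in H^1$. The value assigned to
$\rho_i\kappa_i'/\kappa_i$ at vacuum is irrelevant, as $\na\ell_i=0$ a.e.\ there.
The total energy is
$\E_{\rm tot}(U)=\E(\brho)+\frac12\sum_i\int\rho_i|v_i|^2dx$.

\begin{definition}[Dissipative weak solution]
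Let $\rho_i\ge0$, let $\rho_i$, $h(\brho)$, $\rho_i|v_i|^2\in L^\infty(0,T;L^1)$
and $\ell_i\in L^\infty(0,T;H^1)$, and let initial data $U(0)$ with the same
spatial integrability be given. We call $U$ a {\em dissipative weak solution} to
\eqref{1.eq1}-\eqref{1.eq2} if, for all smooth $\psi$, $\bm\varphi$ and a.e.\
$t\in(0,T)$,
\begin{align}
  &\int\rho_i\psi\,dx\Big|_0^t=\int_0^t\!\int\rho_i(\pa_t+v_i\cdot\na)\psi\,dxdt',
  \label{3.w1}\\
  &\sum_i\int\rho_iv_i\cdot\varphi_i\,dx\Big|_0^t
  =\int_0^t\!\int\bigg(\sum_i\rho_iv_i\cdot(\pa_t+v_i\cdot\na)\varphi_i
  +S(\brho,\na\bell;\bm\varphi)\label{3.w2}\\
  &\hspace{55mm}-\frac1\eps\sum_{i,j}b_{ij}\rho_i\rho_j(v_i-v_j)\cdot\varphi_i
  \bigg)dxdt',\nonumber\\
  &\E_{\rm tot}(U(t))+\frac1{2\eps}\int_0^t\!\int\sum_{i,j}b_{ij}\rho_i\rho_j
  |v_i-v_j|^2dxdt'\le\E_{\rm tot}(U(0)).\label{3.w3}
\end{align}
\end{definition}

The friction term in \eqref{3.w2} is integrable by \eqref{3.w3}, because (H2)
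gives $\brho\in L^\infty(0,T;L^2)$. Smooth solutions are dissipative weak
solutions.

We compare such a solution with a smooth state $\wt U$ with residuals
\eqref{2.res}. We use the notation
$F(a|\wt a)=F(a)-F(\wt a)-F'(\wt a)(a-\wt a)$ and
$$
  \xi_i=\rho_i-\wt\rho_i,\qquad \theta_i=\ell_i-\wt\ell_i,\qquad w_i=v_i-\wt v_i.
$$
The distance is
\begin{equation}\label{3.chi}
  \chi=\chi(U|\wt U)=\int\bigg(\sum_i\rho_i|w_i|^2+|\xi|^2+|h(\brho|\wt\brho)|
  +|\theta|^2+|\na\theta|^2\bigg)dx.
\end{equation}
Furthermore, let
$$
  \lambda(t)=\frac1\eps\max_{i,j}\|\wt v_i-\wt v_j\|_{L^\infty},\qquad
  R(t)=\sum_i\big(\|f_i\|_{C^2}+\|g_i\|_{L^\infty}\big).
$$
In this section we suppose that, for some $K\ge1$,
\begin{equation}\label{3.K}
  \wt\rho_i\ge\frac1K,\quad \|\wt\rho_i(t)\|_{C^2}+\|\wt v_i(t)\|_{C^3}\le K,\quad
  \int_0^T\lambda\,dt\le K,\quad \chi(0)\le K.
\end{equation}
The constants $c,C>0$ depend only on $K$, $T$, $h$, $\kappa_i$, and $b_{ij}$.

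Two consequences will be used repeatedly. First, $\chi(0)\le K$ bounds the
initial mass and energy. Mass conservation, \eqref{3.w3}, and
$h\ge-C(1+|\brho|)$ then bound the kinetic energy, $\|h\|_{L^1}$, and
$\|\na\bell\|_{L^2}$. Since $\rho_i\le2\int\rho_idx$ on at least half of the
torus, Poincar\'e's inequality bounds $\|\bell\|_{H^1}$. By (H2) and Sobolev's
inequality,
\begin{equation}\label{3.apriori}
  \chi\le C,\qquad \int(|\theta|^4+|\theta|^6)dx\le C\|\theta\|_{H^1}^2.
\end{equation}
Second, we split the torus as is usual in relative energy estimates
\cite{FJN12}. Let $\Omega_0(t)$ be the set where all $\rho_i\in[1/(2K),2K]$, and
let $\Omega_\infty(t)$ be its complement. As $\ell_i$ is strictly increasing in
$\rho_i$,
\begin{equation}\label{3.split}
  c|\theta_i|\le|\xi_i|\le C|\theta_i|\ \mbox{ in }\Omega_0,\qquad
  1+|\brho|\le C|\xi|,\quad 1+|\bell|\le C|\theta|\ \mbox{ in }\Omega_\infty.
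\end{equation}

\subsection{Relative energy inequality}

The relative energy is
\begin{align}
  \HH&=\frac12\sum_i\int\rho_i|w_i|^2dx+\E(\brho)-\E(\wt\brho)
  -\sum_i\int\wt\mu_i\xi_idx\nonumber\\
  &=\int\bigg(\frac12\sum_i\rho_i|w_i|^2+\frac12|\na\theta|^2+h(\brho|\wt\brho)
  -\sum_i\Delta\wt\ell_i\,\ell_i(\rho_i|\wt\rho_i)\bigg)dx.\label{3.H}
\end{align}
It may be negative. Taylor's formula in $\Omega_0$ and \eqref{3.split} in
$\Omega_\infty$ show that
\begin{equation}\label{3.ell}
  |\ell_i(\rho_i|\wt\rho_i)|\le C(|\xi|^2+|\theta|^2),\qquad\mbox{hence}\quad
  |\HH|\le C\chi.
\end{equation}

\begin{proposition}[Relative energy inequality]\label{prop.rei}
Let \eqref{3.K} hold, and set
$\mathcal D=(4\eps)^{-1}\int\sum_{i,j}b_{ij}\rho_i\rho_j|w_i-w_j|^2dx$.
Then, for a.e.\ $t$,
$$
  \HH(t)+\int_0^t\mathcal D\,dt'\le\HH(0)
  +C\int_0^t\big((1+\lambda)\chi+R\chi^{1/2}\big)dt'.
$$
\end{proposition}

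\begin{proof}
{\em Step 1: The balance.} The algebra follows \cite{GLT17,HJT19}. We write
\begin{align*}
  \HH&=\E_{\rm tot}(U)-\sum_i\int\rho_iv_i\cdot\wt v_idx
  +\sum_i\int\rho_i\Big(\frac12|\wt v_i|^2-\wt\mu_i\Big)dx\\
  &\quad+\bigg(\sum_i\int\wt\mu_i\wt\rho_idx-\E(\wt\brho)\bigg).
\end{align*}
The time derivative of the last bracket is $\sum_i\int\wt\rho_i\pa_t\wt\mu_idx$.
For the other terms we use \eqref{3.w3}, \eqref{3.w2} with $\varphi_i=\wt v_i$,
and \eqref{3.w1} with $\psi=\frac12|\wt v_i|^2-\wt\mu_i$. We eliminate
$\pa_t\wt v_i$ by \eqref{2.res} and put
$\Sigma(\brho)=\int S(\brho,\na\bell;\wt{\bm v})dx$. The result is
$\HH(t)-\HH(0)\le\int_0^t(I_1+I_2+I_3)dt'$, where
\begin{align*}
  I_1&=-\sum_i\int\rho_iw_i\cdot(w_i\cdot\na\wt v_i+g_i)dx,\\
  I_2&=-\Sigma(\brho)-\sum_i\int\big(\rho_i\wt v_i\cdot\na\wt\mu_i
  +\xi_i\pa_t\wt\mu_i\big)dx,\\
  I_3&=-\frac1\eps\int\sum_{i,j}b_{ij}\rho_iw_i\cdot
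  \big(\rho_j(v_i-v_j)-\wt\rho_j(\wt v_i-\wt v_j)\big)dx.
\end{align*}
Since the mass is bounded, $I_1\le C(\chi+R\chi^{1/2})$.

{\em Step 2: Estimate of $I_2$.} Let $L$ be the linearization of
$\brho\mapsto\bm\mu$ at $\wt\brho$. It is a symmetric second-order operator with
bounded coefficients. We compute the first variation $\Sigma'$ of $\Sigma$ at
$\wt\brho$ in two ways. Formula \eqref{3.S} reads
$\Sigma(\brho)=\sum_i\int\mu_i\diver(\rho_i\wt v_i)dx$ for smooth states, and
$\diver(\wt\rho_i\wt v_i)=f_i-\pa_t\wt\rho_i$. Thus
$$
  \Sigma_i'=(Lf)_i-\pa_t\wt\mu_i-\wt v_i\cdot\na\wt\mu_i.
$$
Together with $\Sigma(\wt\brho)=-\sum_i\int\wt\rho_i\wt v_i\cdot\na\wt\mu_idx$,
this gives
$$
  -I_2=\Sigma(\brho)-\Sigma(\wt\brho)-\int\Sigma'\cdot\xi\,dx+\int\xi\cdot Lf\,dx.
$$
Direct differentiation, on the other hand, gives
$\Sigma_i'=\wt S_{\rho_i}-\wt\sigma_i\diver\wt S_{q_i}$, the partial derivatives
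of $S$ being taken at $(\wt\brho,\na\wt\bell)$. Consequently,
$$
  -I_2=\int\bigg(S(\brho,\na\bell\,|\,\wt\brho,\na\wt\bell)
  -\sum_i(\diver\wt S_{q_i})\,\ell_i(\rho_i|\wt\rho_i)+\xi\cdot Lf\bigg)dx.
$$
We claim that
$$
  |S(\brho,\na\bell\,|\,\wt\brho,\na\wt\bell)|
  \le C\big(|\xi|^2+|h(\brho|\wt\brho)|+|\theta|^6+|\na\theta|^2\big).
$$
At points of $\Omega_0$ with $|\na\theta|\le1$, this is Taylor's formula.
Elsewhere, \eqref{3.Sgrowth} bounds the left-hand side by
$C(1+|\brho|+|h(\brho|\wt\brho)|+|\bell|^6+|\na\theta|^2)$. This is at most
$C|\na\theta|^2$ at the remaining points of $\Omega_0$, and in $\Omega_\infty$ we
apply \eqref{3.split}. Finally, $\diver\wt S_{q_i}$ is bounded by \eqref{3.K}.
We infer from \eqref{3.apriori} and \eqref{3.ell} that
$I_2\le C(\chi+R\chi^{1/2})$.

{\em Step 3: Estimate of $I_3$.} The symmetry of $(b_{ij})$ gives
$$
  I_3=-2\mathcal D-\frac1\eps\int\sum_{i,j}b_{ij}\rho_i\xi_j\,
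  w_i\cdot(\wt v_i-\wt v_j)dx.
$$
The contribution of $\Omega_0$ to the last term is at most $C\lambda\chi$.
In $\Omega_\infty$, we split $\xi_j=\rho_j-\wt\rho_j$ and symmetrize the first
part once more:
\begin{align*}
  \frac1\eps\bigg|\sum_{i,j}b_{ij}\rho_i\rho_jw_i\cdot(\wt v_i-\wt v_j)\bigg|
  &=\frac1{2\eps}\bigg|\sum_{i,j}b_{ij}\rho_i\rho_j(w_i-w_j)\cdot
  (\wt v_i-\wt v_j)\bigg|\\
  &\le\frac1{4\eps}\sum_{i,j}b_{ij}\rho_i\rho_j|w_i-w_j|^2+C\lambda|\brho|^2.
\end{align*}
The part with $\wt\rho_j$ is bounded by $C\lambda\sum_i(\rho_i|w_i|^2+\rho_i)$.
As $|\brho|+|\brho|^2\le C|\xi|^2$ in $\Omega_\infty$, we conclude that
$I_3\le-\mathcal D+C\lambda\chi$.
\end{proof}

\subsection{Stability without convexity}

Let $\Pi_N$ be the projection onto the Fourier modes $|k|\le N$.

\begin{lemma}[G{\aa}rding inequality]\label{lem.garding}
Under \eqref{3.K}, there are positive constants $C_1$, $C$, $N$ such that
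$\chi\le C_1\HH+C\|\Pi_N\xi\|_{L^2}^2$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
In $\Omega_0$, the quantities $|\xi|^2$, $h(\brho|\wt\brho)$, and
$\ell_i(\rho_i|\wt\rho_i)$ are $O(|\theta|^2)$. In $\Omega_\infty$, we have
$|\brho|\le C(|h|^{1/2}+|\theta|^2)$ by (H2) and \eqref{3.split}, and therefore
\begin{align*}
  h(\brho|\wt\brho)-\sum_i\Delta\wt\ell_i\,\ell_i(\rho_i|\wt\rho_i)
  &\ge|h|-C(1+|\brho|+|\bell|)\ge\frac12|h|-C|\theta|^2,\\
  |\xi|^2+|h(\brho|\wt\brho)|&\le C(|h|+|\theta|^4).
\end{align*}
With \eqref{3.apriori} and \eqref{3.H}, it follows that
\begin{equation}\label{3.G1}
  \chi\le C\bigg(\sum_i\int\rho_i|w_i|^2dx+\|\theta\|_{H^1}^2
  +\int_{\Omega_\infty}|h|dx\bigg)\le C_0\HH+C\|\theta\|_{L^2}^2.
\end{equation}
Since $\xi_i$ and $\theta_i$ have the same sign,
$\xi\cdot\theta\ge c\min\{|\theta|^2,1\}$. By \eqref{3.apriori},
$$
  \|\theta\|_{L^2}^2\le\int(|\theta|+|\theta|^2)\min\{|\theta|,1\}dx
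  \le C\chi^{1/2}\bigg(\int\xi\cdot\theta\,dx\bigg)^{1/2}.
$$
Hence \eqref{3.G1} becomes $\chi\le2C_0\HH+C\int\xi\cdot\theta\,dx$. Finally,
$$
  \int\xi\cdot\theta\,dx\le\|\Pi_N\xi\|_{L^2}\|\theta\|_{L^2}
  +\frac1N\|\xi\|_{L^2}\|\na\theta\|_{L^2}
  \le\|\Pi_N\xi\|_{L^2}\chi^{1/2}+\frac{\chi}{N}.
$$
We choose $N$ large and apply Young's inequality.
\end{proof}

\begin{theorem}[Stability, uniformly in $\eps$]\label{thm.stab}
Let $U$ be a dissipative weak solution and $\wt U$ a smooth state satisfying
\eqref{3.K}. Then, for a.e.\ $t\in(0,T)$,
$$
  \chi(t)+\int_0^t\mathcal D\,dt'\le C\big(\chi(0)+\delta^2\big),\qquad
  \delta=\int_0^TR\,dt.
$$
In particular, a smooth solution is the only dissipative weak solution with its
initial data.
\end{theorem}

\begin{proof}
We have $\|\rho_iv_i-\wt\rho_i\wt v_i\|_{L^1}
=\|\rho_iw_i+\xi_i\wt v_i\|_{L^1}\le C\chi^{1/2}$. Testing \eqref{3.w1} and the
first equation in \eqref{2.res} with the modes $|k|\le N$, we obtain
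$$
  \|\Pi_N\xi(t)\|_{L^2}^2\le C\bigg(\chi(0)+\delta^2+\int_0^t\chi\,dt'\bigg).
$$
We combine this with Lemma \ref{lem.garding}, Proposition \ref{prop.rei},
\eqref{3.ell}, and $R\chi^{1/2}\le R\delta+R\chi/\delta$:
$$
  \chi(t)+C_1\int_0^t\mathcal D\,dt'\le C(\chi(0)+\delta^2)
  +C\int_0^t\Big(1+\lambda+\frac R\delta\Big)\chi\,dt'.
$$
The term $R/\delta$ is omitted if $\delta=0$. The last bracket has integral at
most $T+K+1$, so Gronwall's lemma applies.
\end{proof}


\section{Smooth solutions on a uniform time interval}\label{sec.smooth}

In the variables $(\bell,v)$ and without hats, \eqref{1.CE1}-\eqref{1.CE2} reads
\begin{equation}\label{4.CE}
  \pa_t\ell_i+v\cdot\na\ell_i+A_i\diver v=\eps\sigma_i\diver J_i,\qquad
  \pa_tv+v\cdot\na v+\sum_ic_i\na\mu_i=0,
\end{equation}
where $J_i=\sum_{j<n}D_{ij}\na\zeta_j$ and $\zeta_j=\mu_j-\mu_n$. Note that
$\sum_iJ_i=0$. System \eqref{1.eq1}-\eqref{1.eq2} becomes
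\begin{equation}\label{4.EK}
  \pa_t\ell_i+v_i\cdot\na\ell_i+A_i\diver v_i=0,\qquad
  \pa_tv_i+v_i\cdot\na v_i+\na\mu_i=-\frac1{\eps\rho_i}\sum_j\tau_{ij}v_j.
\end{equation}
In this section, $U$ stands for $(\bell,v)$ or $(\bell,\bm v)$, and
$|U|_k=\|\bell\|_{H^{k+1}}+\|v\|_{H^k}$, with $\bm v$ in place of $v$ in the
second case. The symbol $O_k(y)$ denotes a function whose $H^k$ norm is at most
$Cy$. We fix an even integer $s=2m\ge16$ and work under the bounds
\begin{equation}\label{4.B}
  1/K\le\rho_i\le K,\qquad |U|_{s-2}\le K.
\end{equation}
Constants may depend on $s$, $K$, and $T$, but not on $\eps$.

\subsection{A gauged energy}

We apply $\Delta^m$ to \eqref{4.CE} and use Leibniz' rule,
\begin{equation}\label{4.Leib}
  \Delta^m(ab)=a\Delta^mb+s\na a\cdot\na\Delta^{m-1}b
  +\mbox{terms with at most $s-2$ derivatives on $b$}.
\end{equation}
In each product that occurs below, all factors except the one of highest order
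are bounded, by \eqref{4.B} and Sobolev's embedding. We set
$\Theta_i=\Delta^m\ell_i$, $V=\Delta^mv$, and decompose
$$
  V=\na\Psi+W,\qquad \diver W=0,\qquad \int\Psi\,dx=0,
$$
so that $\Psi=\Delta^{m-1}\diver v$. Then
\begin{equation}\label{4.diff}
\begin{aligned}
  \pa_t\Theta_i+v\cdot\na\Theta_i+\sigma_i\diver(\rho_iV)+s\na A_i\cdot\na\Psi
  &=F_i,\\
  \pa_tV+v\cdot\na V-\sum_ic_i\na(\sigma_i\Delta\Theta_i)
  -s\sum_i\na^2\Theta_i\,\na(A_i/\rho)&=G,
\end{aligned}
\end{equation}
where, with $y=1+|U|_s$,
\begin{equation}\label{4.FG}
  F_i=\eps\Delta^m(\sigma_i\diver J_i)+O_1(y),\qquad G=O_0(y).
\end{equation}
The terms with the factor $s$ lose one derivative in the natural energy
estimate. For one species, this is repaired by a weight, called a gauge
\cite{BDD07}. For mixtures, we add a term that couples the species.

Let $e=e(\brho)\in\R^n$ be a smooth unit vector with $\alpha:=\sum_iA_ie_i>0$.
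We define
\begin{gather*}
  \phi=(\alpha^2/\rho)^{s/2},\qquad N_{ij}=2s\phi(e_j\na e_i-e_i\na e_j),\\
  Q=\frac12\int\phi\big(\rho|V|^2+|\na\Theta|^2\big)dx
  +\int\rho\Psi\na\phi\cdot Wdx
  +\frac12\sum_{i,j}\int\Theta_iN_{ij}\cdot\na\Theta_jdx.
\end{gather*}
We regard $Q$ as a quadratic form in $(\Theta,V)$ with given coefficients, and
write $Q'(F,G)$ for its derivative at $(\Theta,V)$ in the direction $(F,G)$.

\begin{lemma}[Gauged energy identity]\label{lem.gauge}
Let $(\Theta,V)$ be any smooth solution to \eqref{4.diff} with smooth
coefficients $\brho$, $v$, and let $y\ge\|\Theta\|_{H^1}+\|V\|_{L^2}$. Then
\begin{equation}\label{4.dQ}
  \frac{dQ}{dt}=\sum_j\int\Delta\Theta_j\,\beta_j\cdot\na\Psi\,dx+Q'(F,G)+O(y^2),
\end{equation}
where
$$
  \beta_j=2s\phi\bigg(\na A_j-A_j\frac{\na\alpha}\alpha
  +e_j\sum_iA_i\na e_i-\alpha\na e_j\bigg).
$$
The constant depends on bounds for $1/\rho_i$, $\|\brho\|_{C^3}$,
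$\|\pa_t\brho\|_{C^1}$, and $\|v\|_{C^1}$. Moreover, $\sum_je_j\beta_j=0$, and
all $\beta_j$ vanish if $e=A/|A|$.
\end{lemma}

\begin{proof}
The terms $F$, $G$ contribute exactly $Q'(F,G)$, so we omit them. We write
$\simeq$ for equality up to $O(y^2)$. The transport terms and the time
derivatives of the coefficients contribute $O(y^2)$. For a vector field $b$ of
class $C^1$, integration by parts gives
\begin{equation}\label{4.ibp}
  \int V\cdot\na^2\Theta_i\,b\,dx\simeq-\int(b\cdot\na\Theta_i)\Delta\Psi\,dx
  \simeq\int(b\cdot\na\Psi)\Delta\Theta_i\,dx.
\end{equation}
More precisely, the error in the second relation is
$O(\|\na\Theta_i\|_{L^2}\|\na\Psi\|_{L^2})$.

Let $Q_1,Q_2,Q_3$ be the three terms of $Q$. Then
\begin{align*}
  \frac{dQ_1}{dt}\simeq\sum_i\int\Big\{&-\sigma_i\Delta\Theta_i\diver(\phi\rho_iV)
  +s\phi\rho V\cdot\na^2\Theta_i\,\na(A_i/\rho)\\
  &+\diver(\phi\na\Theta_i)\big(\sigma_i\diver(\rho_iV)
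  +s\na A_i\cdot\na\Psi\big)\Big\}dx.
\end{align*}
The two terms $\phi\sigma_i\Delta\Theta_i\diver(\rho_iV)$ cancel. By
\eqref{4.ibp}, what remains is
$$
  \frac{dQ_1}{dt}\simeq\sum_i\int\Delta\Theta_i
  \big(-A_i\na\phi\cdot W+\beta_i^0\cdot\na\Psi\big)dx,
$$
where, because of $\na\phi=s\phi\na\log(\alpha/\sqrt\rho)$,
$$
  \beta_i^0=-2A_i\na\phi+s\phi\rho\na(A_i/\rho)+s\phi\na A_i
  =2s\phi\Big(\na A_i-A_i\frac{\na\alpha}\alpha\Big).
$$
Next, $\pa_tV=\na(\rho^{-1}\sum_iA_i\Delta\Theta_i)+O_{-1}(y)$. This and the first
equation in \eqref{4.diff} imply that
\begin{equation}\label{4.princ}
  \pa_tW=O_{-1}(y),\quad
  \pa_t\Psi=\frac1\rho\sum_iA_i\Delta\Theta_i+O_0(y),\quad
  \pa_t\Theta_i=-A_i\Delta\Psi+O_0(y).
\end{equation}
Thus $dQ_2/dt\simeq\sum_i\int A_i\Delta\Theta_i\na\phi\cdot Wdx$, which cancels
the term with $W$ above. Since $N_{ij}=-N_{ji}$, \eqref{4.princ} and
\eqref{4.ibp} yield
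$$
  \frac{dQ_3}{dt}\simeq\sum_{i,j}\int\pa_t\Theta_i\,N_{ij}\cdot\na\Theta_jdx
  \simeq\sum_{i,j}\int\Delta\Theta_j\,A_iN_{ij}\cdot\na\Psi\,dx.
$$
This proves \eqref{4.dQ}, as $\beta_j=\beta_j^0+\sum_iA_iN_{ij}$. The last two
assertions follow from $\sum_je_j\na e_j=0$ and
$\na\alpha=\sum_j(e_j\na A_j+A_j\na e_j)$.
\end{proof}

\subsection{A priori estimates}

To construct solutions, we also consider the {\em regularized} systems, obtained
by adding $\nu\Delta^3U$, $0\le\nu\le1$, to the right-hand sides of \eqref{4.CE}
and \eqref{4.EK}.

\begin{lemma}[High derivatives]\label{lem.high}
Let $U$ be a smooth solution to the regularized system \eqref{4.CE} or
\eqref{4.EK} which satisfies \eqref{4.B} on $[0,t_1]\subset[0,T]$. Then
$$
  |U(t)|_s^2\le C\big(|U(0)|_s^2+\eps^{-s}\big),\qquad 0\le t\le t_1,
$$
with $C$ independent of $\nu$, $\eps$, and $t_1$. For the limit system, the same
holds with $1$ in place of $\eps^{-s}$.
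\end{lemma}

\begin{proof}
Let $y=1+|U|_s$. Interpolation and \eqref{4.B} give $|U|_{s-1}\le Cy^{1/2}$.
Hence $Q_2$ and $Q_3$ are $O(y^{3/2})$, and $cy^2-C\le Q\le Cy^2$. The
coefficient bounds required in Lemma \ref{lem.gauge} follow from \eqref{4.B} and
the equations for $\ell_i$. Terms $F=O_1(y)$, $G=O_0(y)$ contribute $O(y^2)$ to
$Q'(F,G)$. We postpone the terms with $\nu$ to Step 4.

{\em Step 1: The limit system.} We take $e=A/|A|$. Then \eqref{4.FG} and
\eqref{4.dQ} give $dQ/dt\le Cy^2$.

{\em Step 2: The Chapman-Enskog system.} We take $e$ proportional to
$(1/\sigma_1,\ldots,1/\sigma_n)$, so that $\sigma_ie_i$ does not depend on $i$.
Let
$$
  y_1=y+\|\zeta\|_{H^s},\qquad \eta=\|\na\Delta^m\zeta\|_{L^2}.
$$
By \eqref{4.Leib},
\begin{align}
  \Delta^m\mu_i&=-\sigma_i\Delta\Theta_i-s\na\sigma_i\cdot\na\Theta_i+O_1(y),
  \label{4.mu}\\
  \Delta^mJ_i&=\sum_{j<n}D_{ij}\na\Delta^m\zeta_j+O_0(y_1).\label{4.J}
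\end{align}
It follows from \eqref{4.mu} that
$\Delta(\sigma_j\Theta_j-\sigma_n\Theta_n)=O_0(y_1)$, and therefore
\begin{equation}\label{4.Z}
  \Theta_j=e_jZ+O_2(y_1),\qquad Z:=\Theta_n/e_n=O_1(y).
\end{equation}
As $\sum_je_j\beta_j=0$, the first term on the right-hand side of \eqref{4.dQ}
is $O(y_1^2)$.

It remains to estimate $Q'(F,0)=\sum_i\int\Gamma_iF_idx$, where
$$
  \Gamma_i=-\phi\Delta\Theta_i-\na\phi\cdot\na\Theta_i
  +\sum_jN_{ij}\cdot\na\Theta_j+O_1(y).
$$
Let $\Phi_i=\Delta^{m-1}\diver J_i$. By \eqref{4.J}, $J_i=O_s(\eta+y_1)$ and
$\Phi_i=O_1(\eta+y_1)$, and \eqref{4.Leib} gives
$$
  \Delta^m(\sigma_i\diver J_i)=\sigma_i\Delta\Phi_i+s\na\sigma_i\cdot\na\Phi_i
  +O_1(\eta+y_1).
$$
We use $\Gamma_i=O_{-1}(y)$ for the last term, and the second relation in
\eqref{4.ibp}, with $\Phi_i$ in place of $\Psi$, for the middle one. This shows
that
$$
  Q'(F,0)=\eps\sum_i\int T_i\Delta\Phi_idx+O(\eps\eta y+y_1^2),\qquad
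  T_i=\sigma_i\Gamma_i+s\phi\na\sigma_i\cdot\na\Theta_i.
$$
By \eqref{4.mu}, \eqref{4.Z}, and $\sum_jN_{ij}e_j=2s\phi\na e_i$,
\begin{align*}
  T_i&=\phi\Delta^m\mu_i+(2s\phi\na\sigma_i-\sigma_i\na\phi)\cdot\na\Theta_i
  +\sigma_i\sum_jN_{ij}\cdot\na\Theta_j+O_1(y)\\
  &=\phi\Delta^m\mu_i+\big(2s\phi\na(\sigma_ie_i)-\sigma_ie_i\na\phi\big)
  \cdot\na Z+O_1(y_1).
\end{align*}
The coefficient of $\na Z$ is the same for all $i$. Hence
$T_i-T_n=\phi\Delta^m\zeta_i+O_1(y_1)$. Using $\sum_iJ_i=0$, \eqref{4.J}, and
\eqref{2.Dpos}, we find that
$$
  \sum_i\int T_i\Delta\Phi_idx=-\sum_{i<n}\int\na(T_i-T_n)\cdot\Delta^mJ_idx
  \le-c\eta^2+Cy_1^2.
$$
Altogether, $dQ/dt\le-c\eps\eta^2+Cy^2+C\|\zeta\|_{H^s}^2$. Since $\zeta$ is
bounded in $L^2$, we have $\|\zeta\|_{H^s}^2\le C(1+\eta^2)^{s/(s+1)}$, and Young's
inequality gives $dQ/dt\le C(y^2+\eps^{-s})$.

{\em Step 3: The system with friction.} In this step, $\approx$ means equality
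up to $O(y^2+\eps^{-2}y^{3/2})$, which is $O(y^2+\eps^{-8})$. Let
$V_i=\Delta^mv_i=\na\Psi_i+W_i$. Note that $\Theta_i$ and $\Psi_i$ are
$O_0(y^{1/2})$ and that $V_i=O_{-1}(y^{1/2})$. For each $i$, the pair
$(\Theta_i,V_i)$ solves \eqref{4.diff} for the single species $(\rho_i,v_i)$,
with $F=O_1(y)$ and
$$
  G=-\frac1{\eps\rho_i}\sum_j\tau_{ij}V_j+O_0(y+\eps^{-1}y^{1/2}).
$$
Let $Q^{(i)}$ be the corresponding form. Here $e=1$, $N=0$, $\beta=0$, and the
weight is $a_i^s$, where $a_i=\sqrt{\rho_i\kappa_i(\rho_i)}$. For a coefficient
$a$, we have $\int a\na\Psi_i\cdot W_jdx=-\int\Psi_i\na a\cdot W_jdx=O(y^{3/2})$.
Lemma \ref{lem.gauge} therefore yields
\begin{equation}\label{4.fr1}
  \frac d{dt}\sum_iQ^{(i)}\approx-\frac1\eps\sum_{i,j}\int a_i^s\tau_{ij}
  \big(\na\Psi_i\cdot\na\Psi_j+W_i\cdot W_j\big)dx.
\end{equation}
The right-hand side has no sign, because the weights differ. We correct its two
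parts separately.

Let $\mathbb P$ be the projection onto divergence-free fields. The identities
$\mathbb P(a\na\Psi_j)=-\mathbb P(\Psi_j\na a)$ and $\diver(aW_j)=\na a\cdot W_j$,
applied also to the derivatives of $\Psi_j$ and $W_j$, show that
$$
  \mathbb P(aV_j)=aW_j+O_0(y^{1/2}),\qquad
  \mathbb P(v_i\cdot\na V_i)=v_i\cdot\na W_i+O_0(y).
$$
Applying $\mathbb P\Delta^m$ to the velocity equation in \eqref{4.EK} removes
$\na\mu_i$ and gives
$$
  \pa_tW_i+v_i\cdot\na W_i=-\frac1{\eps\rho_i}\sum_j\tau_{ij}W_j
  +O_0(y+\eps^{-1}y^{1/2}).
$$
Let $\Lambda$ be a constant with $\Lambda\ge a_i^s$ under \eqref{4.B}, and let
$Q_W=\frac12\sum_i\int(\Lambda-a_i^s)\rho_i|W_i|^2dx\ge0$. Then
\begin{equation}\label{4.fr2}
  \frac{dQ_W}{dt}\approx-\frac1\eps\sum_{i,j}\int(\Lambda-a_i^s)\tau_{ij}
  W_i\cdot W_jdx.
\end{equation}
For the gradient parts, we introduce
$$
  Q_\Psi=\frac1\eps\sum_{i,j}\int\gamma_{ij}
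  (\sigma_i\Theta_i\Psi_j-\sigma_j\Theta_j\Psi_i)dx,\qquad
  \gamma_{ij}=\tau_{ij}a_i^m\,\frac{a_i^m-a_j^m}{a_i^2-a_j^2}.
$$
The factor $a_i-a_j$ cancels, so $\gamma_{ij}$ is a smooth function of $\brho$,
and $Q_\Psi=O(y/\eps)$. As in \eqref{4.princ},
$\pa_t\Theta_i=-A_i\Delta\Psi_i+O_0(y)$ and
$\pa_t\Psi_i=\sigma_i\Delta\Theta_i+O_0(y/\eps)$. We insert these, use
$\sigma_iA_i=a_i^2$, and integrate by parts. The terms
$\na\Theta_i\cdot\na\Theta_j$ cancel, leaving
\begin{equation}\label{4.fr3}
  \frac{dQ_\Psi}{dt}\approx\frac1\eps\sum_{i,j}\int\gamma_{ij}(a_i^2-a_j^2)
  \na\Psi_i\cdot\na\Psi_jdx.
\end{equation}
Now set $Q=\sum_iQ^{(i)}+Q_W+Q_\Psi$. Then
$cy^2-C\eps^{-2}\le Q\le C(y^2+\eps^{-2})$, and the sum of
\eqref{4.fr1}-\eqref{4.fr3} is
$$
  \frac{dQ}{dt}\approx-\frac1\eps\sum_{i,j}\int\tau_{ij}
  \big((a_i^m\na\Psi_i)\cdot(a_j^m\na\Psi_j)+\Lambda W_i\cdot W_j\big)dx.
$$
Since $\tau$ is positive semidefinite, $dQ/dt\le C(y^2+\eps^{-8})$.

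{\em Step 4: The regularization.} It adds $\nu Q'(\Delta^3\Theta,\Delta^3V)$ to
$dQ/dt$. After three integrations by parts, this is at most
$$
  \nu\big(-c|U|_{s+3}^2+C|U|_{s+3}|U|_{s+2}+C\eps^{-1}|U|_{s+2}^2\big)
  \le C\eps^{-5},
$$
because $|U|_{s+2}\le C|U|_{s+3}^{4/5}$ by \eqref{4.B}. The factor $\eps^{-1}$
comes from $Q_\Psi$ and is absent in Steps 1 and 2. In all three cases, we
conclude with Gronwall's lemma.
\end{proof}

For \eqref{4.EK}, stability in the energy norm is given by Theorem
\ref{thm.stab}. We need its counterpart for \eqref{4.CE}.

\begin{lemma}\label{lem.low}
Let $0\le\eps\le1$. Let $U$ solve \eqref{4.CE}, and let $\wt U$ solve it up to a
residual whose norm $|\cdot|_0$ is at most $\delta$. If both are smooth and
satisfy \eqref{4.B}, then $|U-\wt U|_0(t)\le C(|U-\wt U|_0(0)+\delta)$.
\end{lemma}

\begin{proof}
Let $(\theta,w)=U-\wt U$, $y=|U-\wt U|_0+\delta$, and
$\omega_i=\sigma_i(\theta_i-\Delta\theta_i)$. Then
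$\mu_i-\wt\mu_i=\omega_i+O_1(y)$ and
\begin{align*}
  \pa_t\theta_i+\wt v\cdot\na\theta_i+\sigma_i\diver(\rho_iw)
  &=\eps\sigma_i\diver(J_i-\wt J_i)+O_1(y),\\
  \pa_tw+\wt v\cdot\na w+\sum_ic_i\na\omega_i&=O_0(y).
\end{align*}
We test with $\theta_i-\Delta\theta_i$ and $\rho w$, respectively. The terms
coupling $\omega$ and $w$ cancel, so
$$
  \frac12\frac d{dt}\bigg(\|\theta\|_{H^1}^2+\int\rho|w|^2dx\bigg)
  \le-\eps\sum_{i<n}\int\na(\omega_i-\omega_n)\cdot(J_i-\wt J_i)dx+Cy^2.
$$
Since $J_i-\wt J_i=\sum_{j<n}D_{ij}\na(\omega_j-\omega_n)+O_0(y)$, the right-hand
side is at most $Cy^2$ by \eqref{2.Dpos}. Gronwall's lemma gives the claim.
\end{proof}

\subsection{Existence and asymptotic expansions}

\begin{lemma}[Local existence]\label{lem.local}
For smooth data, system \eqref{4.CE} with fixed $\eps\in[0,1]$ and system
\eqref{4.EK} with fixed $\eps\in(0,1]$ have unique local smooth solutions.
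These can be continued as long as \eqref{4.B} holds for some $K$. Furthermore,
the linearization of the limit system at a smooth solution on $[0,T]$ has a
unique smooth solution on $[0,T]$ for all smooth data and source terms.
\end{lemma}

\begin{proof}
For $\nu>0$, the regularized systems are semilinear. Their nonlinearities
contain at most four derivatives, and
$\|e^{\nu t\Delta^3}\|_{H^{k-4}\to H^k}\le C_\nu t^{-2/3}$ for $t\le1$.
By the contraction principle, they have smooth solutions, which persist while
\eqref{4.B} holds. Choose $K$ so that the data satisfy \eqref{4.B} with $K/2$.
As long as \eqref{4.B} holds and $t\le1$, Lemma \ref{lem.high} bounds $|U|_s$, and
the equations bound $|\pa_tU|_{s-6}$, independently of $\nu$. By interpolation,
$|U(t)-U(0)|_{s-2}\le C_\eps t^{1/3}$. So \eqref{4.B} holds on an interval
independent of $\nu$. On this interval, Lemma \ref{lem.high} with
$s+2,s+4,\ldots$ bounds all derivatives, and compactness gives a smooth solution
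as $\nu\to0$. The same induction proves the continuation statement. Uniqueness
follows from Lemma \ref{lem.low} and Theorem \ref{thm.stab}.

Let $U'$ solve the linearized limit system with source $r$, regularized in the
same way. Then $\Delta^mU'$ solves \eqref{4.diff}, where, apart from the terms
with $\nu$, $F=O_1(y)$ and $G=O_0(y)$ with $y=|U'|_s+|r|_s$. We take $e=A/|A|$
and add to $Q$ a large multiple of the energy of $U'$ used in Lemma
\ref{lem.low}. The sum is equivalent to $|U'|_s^2$. Its derivative is at most
$Cy^2$ by Lemma \ref{lem.gauge}, the computation in Lemma \ref{lem.low}, and the
integrations by parts in Step 4 above. This gives bounds for every $s$,
independent of $\nu$, and hence existence and uniqueness.
\end{proof}

We next construct approximate solutions with initial layers by the classical
method; compare \cite{Yon99}. For \eqref{1.eq1}-\eqref{1.eq2}, we use the
variables
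$$
  Y=(\brho,v),\quad v=\sum_ic_iv_i,\qquad P_i=\rho_i(v_i-v).
$$
The vector $P$ lies in the fixed space $X=\{P:\sum_iP_i=0\}$. If the limit
system is written as $\pa_tY=\mathcal F_0(Y)$, then \eqref{1.eq1}-\eqref{1.eq2}
becomes
\begin{align}
  \pa_tY&=\mathcal F(Y,P):=\mathcal F_0(Y)
  -\bigg((\diver P_i)_i,\ \frac1\rho\diver\sum_i\frac{P_i\otimes P_i}{\rho_i}\bigg),
  \label{4.Y}\\
  \eps\pa_tP&=-\mathcal M(Y)P-\eps\mathcal G(Y,P).\label{4.P}
\end{align}
Here $\mathcal M=\tau\operatorname{diag}(1/\rho_i)$, and $\mathcal G$ is an
$X$-valued nonlinear differential operator in $x$, independent of $\eps$, with
$\mathcal G_i(Y,0)=\rho_i(\na\mu_i-\sum_jc_j\na\mu_j)$. On $X$, the map
$\mathcal M$ is self-adjoint and positive definite for the scalar product
$\sum_iP_i\cdot P_i'/\rho_i$. By \eqref{2.D},
$\mathcal M^{-1}\mathcal G(Y,0)=D\na\bm\mu$.

Let $Y^0=(\bar\brho,\bar v)$ be a smooth solution to the limit system on $[0,T]$.
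We prescribe initial data which are polynomials in $\eps$ with smooth
coefficients,
\begin{equation}\label{4.data}
  Y(0)=\sum_{k\ge0}\eps^kY_{\rm in}^k,\qquad P(0)=\sum_{k\ge0}\eps^kP_{\rm in}^k,
  \qquad Y_{\rm in}^0=Y^0(0),
\end{equation}
and look for expansions
\begin{equation}\label{4.exp}
  (Y,P)\sim\sum_{k\ge0}\eps^k\big((Y^k,P^k)(t)+(Y_*^k,P_*^k)(t_*)\big),\quad
  t_*=\frac t\eps,\qquad
  \wh Y\sim\sum_{k\ge0}\eps^k\wh Y^k(t).
\end{equation}
Here $\wh Y=(\wh\brho,\wh v)$ solves \eqref{1.CE1}-\eqref{1.CE2} with
$\wh Y(0)=Y(0)$.

The unstarred terms are required to solve \eqref{4.Y}-\eqref{4.P} as a formal
power series. This gives $P^0=0$ and, for $k\ge1$,
\begin{equation}\label{4.outer}
  \mathcal M(Y^0)P^k=\ldots,\qquad \pa_tY^k-\mathcal F_0'(Y^0)Y^k=\ldots
\end{equation}
The first right-hand side contains only terms of index less than $k$, and the
second contains $P^k$ in addition. In particular,
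\begin{equation}\label{4.first}
  P^1=-D(\bar\brho)\na\bar{\bm\mu},\qquad
  \pa_tY^1-\mathcal F_0'(Y^0)Y^1=-\big((\diver P_i^1)_i,0\big).
\end{equation}
The starred series are required to solve
$\pa_{t_*}Y_*=\eps[\mathcal F]$ and
$\pa_{t_*}P_*=-[\mathcal MP]-\eps[\mathcal G]$. The bracket denotes the value on
the full series minus the value on the unstarred series, with $t=\eps t_*$.
Expanding in $\eps$ at fixed $t_*$, we obtain $Y_*^0=0$,
$P_*^0=\exp(-t_*\mathcal M(Y_{\rm in}^0))P_{\rm in}^0$, and
\begin{equation}\label{4.inner}
  \pa_{t_*}Y_*^k=\ldots,\qquad
  \pa_{t_*}P_*^k+\mathcal M(Y_{\rm in}^0)P_*^k=\ldots
\end{equation}
Again, the first right-hand side contains only terms of index less than $k$.
The second contains $Y^k(0)$ and $Y_*^k$ in addition. Both are sums of terms
which have an already determined starred factor, or a spatial derivative of one,
and a coefficient of at most polynomial growth in $t_*$.

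Given all terms of index less than $k$, we determine in turn
\begin{itemize}
\item $Y_*^k$ from \eqref{4.inner} with $Y_*^k(\infty)=0$;
\item $P^k$ and $Y^k$ from \eqref{4.outer} with $Y^k(0)=Y_{\rm in}^k-Y_*^k(0)$,
using Lemma \ref{lem.local};
\item $P_*^k$ from \eqref{4.inner} with $P_*^k(0)=P_{\rm in}^k-P^k(0)$.
\end{itemize}
By induction and the positivity of $\mathcal M$, all starred terms and their
derivatives decay exponentially. Now truncate the series at a large index $M$.
The sum takes the data \eqref{4.data}. Each $\eps$-derivative of the brackets is
bounded by a polynomial in $t_*$ times a decaying exponential. By Taylor's
formula, the residuals \eqref{2.res} of the sum are $O(\eps^M)$ in every
$C^k(\T)$, uniformly on $[0,T]$. Since $P^0=0$, we have
$\lambda(t)\le C(1+\eps^{-1}e^{-ct/\eps})$, so the conditions on $\wt U$ in
\eqref{3.K} hold uniformly for small $\eps$.

The second series in \eqref{4.exp} needs no layer. We have $\wh Y^0=Y^0$, and
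$\wh Y^k$ solves the linearized limit system with data $Y_{\rm in}^k$ and a source
determined by the preceding terms. For $k=1$, this is the equation in
\eqref{4.first}. Truncation at $M$ leaves a residual $O(\eps^{M+1})$.

\begin{theorem}[Uniform existence]\label{thm.smooth}
Let $(\bar\brho,\bar v)$ be a smooth solution to the limit system on $[0,T]$,
and let data \eqref{4.data} be given. Then there exists $\eps_0>0$ such that, for
$\eps\le\eps_0$, both \eqref{1.eq1}-\eqref{1.eq2} and \eqref{1.CE1}-\eqref{1.CE2}
have a unique smooth solution on $[0,T]$. For all $k$ and $M$, these solutions
differ from the series \eqref{4.exp}, truncated at $M$, by $O(\eps^{M+1})$ in
$L^\infty(0,T;C^k(\T))$ as $\eps\to0$. The family $(\wh\brho,\wh v)$,
$\eps\le\eps_0$, satisfies the hypotheses of Lemma \ref{lem.corr}.
\end{theorem}

\begin{proof}
The argument is the same for both systems. Fix $s$, and let $\wt U$ be the
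series truncated at a large index $M'$. Choose $K$ such that $\wt U$ satisfies
\eqref{4.B} with $K/2$ for small $\eps$. Let $U$ be the local solution, and let
$[0,t_1]\subset[0,T]$ be the largest interval on which it satisfies \eqref{4.B}.
On this interval, Theorem \ref{thm.stab} or Lemma \ref{lem.low} gives
$|U-\wt U|_0\le C\eps^{M'}$, while Lemma \ref{lem.high} gives
$|U-\wt U|_s\le C\eps^{-s/2}$. By interpolation,
$$
  |U-\wt U|_{s-2}\le C\eps^{2M'/s-s/2}.
$$
We choose $M'$ such that the exponent is at least $M+1$. This choice does not
depend on $K$. For small $\eps$, the inequalities \eqref{4.B} are then strict on
$[0,t_1]$, and Lemma \ref{lem.local} forces $t_1=T$. The case $s=16$, $M=0$
defines $\eps_0$. Arbitrary $s$ and $M$ give the expansions, since the terms of
index between $M+1$ and $M'$ are $O(\eps^{M+1})$.

In particular, each spatial derivative of $(\wh\brho,\wh v)$ is bounded for small
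$\eps$. For $\eps\le\eps_0$ away from zero, it is bounded by Lemma \ref{lem.high}
and induction on $s$. Time derivatives are bounded by means of the equations.
\end{proof}


\section{Justification of the Chapman-Enskog expansion}\label{sec.CE}

\subsection{Convergence rates}

We can now prove the main result.

\begin{theorem}[Second-order accuracy]\label{thm.main}
Assume {\rm (N)}, {\rm (H1)}, and {\rm (H2)}. Let $(\bar\brho,\bar v)$ be a smooth
solution to the limit system on $[0,T]$. There exists $\eps_0>0$ such that, for
$\eps\le\eps_0$, system \eqref{1.CE1}-\eqref{1.CE2} has a unique smooth solution on
$[0,T]$ with the same initial data. Let $\wh U^\eps$ be the corresponding state
\eqref{1.u}. For every $K>0$, there exists $C>0$, independent of $\eps\le\eps_0$,
such that every dissipative weak solution $U^\eps$ to
\eqref{1.eq1}-\eqref{1.eq2} satisfies, for a.e.\ $t\in(0,T)$,
\begin{align}
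  \chi(U^\eps|\wh U^\eps)(t)&\le C\big(\chi(U^\eps|\wh U^\eps)(0)+\eps^4\big)
  &&\mbox{if }\ \chi(U^\eps|\wh U^\eps)(0)\le K,\label{5.CE}\\
  \chi(U^\eps|\bar U)(t)&\le C\big(\chi(U^\eps|\bar U)(0)+\eps^2\big)
  &&\mbox{if }\ \chi(U^\eps|\bar U)(0)\le K.\label{5.lim}
\end{align}
\end{theorem}

\begin{proof}
Theorem \ref{thm.smooth} provides $\wh U^\eps$ and allows us to apply Lemma
\ref{lem.corr}. Let $\wt U=(\wh\brho,\wh{\bm v}+\bm z)$. Its residuals are
$O(\eps^2)$, and $\lambda\le C$ because $\wt v_i-\wt v_j=O(\eps)$. Since
$z_i=O(\eps^2)$ and the mass of $U^\eps$ is bounded,
$$
  \chi(U^\eps|\wt U)\le2\chi(U^\eps|\wh U^\eps)+C\eps^4,\qquad
  \chi(U^\eps|\wh U^\eps)\le2\chi(U^\eps|\wt U)+C\eps^4.
$$
Thus \eqref{3.K} holds uniformly in $\eps$, and Theorem \ref{thm.stab} with
$\delta\le C\eps^2$ gives \eqref{5.CE}.

For \eqref{5.lim}, we take $\wt\rho_i=\bar\rho_i$ and
$\wt v_i=\bar v+\eps P_i^1/\bar\rho_i$, with $P^1$ from \eqref{4.first}. By
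\eqref{2.D}, the friction term in \eqref{2.res} cancels
$\pa_t\bar v+\bar v\cdot\na\bar v+\na\bar\mu_i$. The residuals are therefore
$O(\eps)$, and we conclude in the same way.
\end{proof}

\subsection{Optimality of the rates}

By Theorem \ref{thm.smooth}, solutions with $U^\eps(0)=\wh U^\eps(0)$ or
$U^\eps(0)=\bar U(0)$ exist on $[0,T]$ for small $\eps$. They show that neither
exponent can be raised.

\begin{theorem}[Optimality]\label{thm.opt}
Assume {\rm (N)}, {\rm (H1)}, and {\rm (H2)}. There exist a smooth solution to the
limit system and $c,t_0>0$ such that, for $0<t\le t_0$,
\begin{align*}
  \liminf_{\eps\to0}\eps^{-4}\chi(U^\eps|\wh U^\eps)(t)&\ge ct^2
  &&\mbox{if }\ U^\eps(0)=\wh U^\eps(0),\\
  \liminf_{\eps\to0}\eps^{-2}\chi(U^\eps|\bar U)(t)&\ge c
  &&\mbox{if }\ U^\eps(0)=\bar U(0).
\end{align*}
\end{theorem}

\begin{proof}
At $t=0$, let $\bar\rho_2,\ldots,\bar\rho_n$ be constant, and let $\bar\rho_1$ be a
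nonconstant function of $x_1$ which is constant on an interval. The velocity
$\bar v(0)$ is arbitrary. Then $\bar\mu_1-\bar\mu_2$ is not constant at $t=0$.
Otherwise $\bar\ell_1$ would solve an autonomous second-order ordinary
differential equation and, being constant on an interval, would be constant.
Hence $P^1(0)=-D\na\bar{\bm\mu}(0)$ does not vanish identically. The vectors
$P_i^1(0)$ are parallel to the $x_1$-axis and vanish on that interval. It follows
that
$$
  B:=\frac1{\bar\rho}\diver\sum_i\frac{P_i^1\otimes P_i^1}{\bar\rho_i}
  \bigg|_{t=0}\not\equiv0.
$$

The condition $U^\eps(0)=\wh U^\eps(0)$ means that $Y(0)=Y^0(0)$ and
$P(0)=\eps P^1(0)$. In the construction of \eqref{4.exp}, we then find
successively that $P_*^0$, $Y_*^1$, $P_*^1$, and $Y_*^2$ vanish. So $Y^1$, $Y^2$,
$\wh Y^1$, and $\wh Y^2$ have zero initial data, and $Y^1=\wh Y^1$ by
\eqref{4.first}. Comparing the coefficients of $\eps^2$ in the velocity equations
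of \eqref{4.Y} and \eqref{4.CE} at $t=0$, we obtain
$$
  \pa_t(v^2-\wh v^2)(0)=-B,
$$
where $v^2$ and $\wh v^2$ are the velocity components of $Y^2$ and $\wh Y^2$.
By Theorem \ref{thm.smooth}, the barycentric velocities satisfy
$$
  \lim_{\eps\to0}\eps^{-2}(v^\eps-\wh v^\eps)(t)=(v^2-\wh v^2)(t)=-tB+O(t^2).
$$
Both solutions are uniformly bounded, with densities uniformly positive, so
$\|v^\eps-\wh v^\eps\|_{L^2}^2\le C\chi(U^\eps|\wh U^\eps)$. This proves the first
claim.

If $U^\eps(0)=\bar U(0)$, then $P^\eps(t)/\eps\to P^1(t)$ for $t>0$. The second
claim follows from $\|P^\eps\|_{L^2}^2\le C\chi(U^\eps|\bar U)$ and
$P^1(0)\not\equiv0$.
\end{proof}

\begin{remark}[Ill-prepared data]\rm
Let $U^\eps$ have arbitrary smooth data independent of $\eps$. The initial layer
then produces $Y^1(0)=-Y_*^1(0)$, which in general is not zero. If we start
\eqref{1.CE1}-\eqref{1.CE2} from $Y^0(0)+\eps Y^1(0)$, then $\wh Y^1=Y^1$ and
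$\wh\rho_i\wh u_i=\eps P_i^1+O(\eps^2)$. Theorem \ref{thm.smooth}, applied to each
system with its own data, gives for every $k$ and small $\eps$
$$
  \|U^\eps(t)-\wh U^\eps(t)\|_{C^k}\le C\big(\eps^2+e^{-ct/\eps}\big),\qquad
  0\le t\le T.
$$
\end{remark}

\begin{remark}[Vanishing capillarity]\rm
Let $\kappa_i\equiv0$, $h_0=0$, $h_i''\ge c>0$, and $|p_i|\le C(1+|h|)$. Then
$\theta=0$, the inequality $\chi\le C\HH$ holds by convexity, and the proof of
Proposition \ref{prop.rei} applies without the terms containing $\bell$. Hence
\eqref{5.CE} remains true for every family $\wh U^\eps$ as in Lemma
\ref{lem.corr}. Our argument does not cover unbounded weak solutions when there
is no capillarity and $h$ grows less than quadratically, because the product
$\rho_i\rho_j$ is then not controlled by the energy.
\end{remark}


\end{document}
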